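\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\h}{\hbar}
\newcommand{\g}{\gamma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Gg}{\Gamma_{\!\gamma}}

\title{\bf A Fixed Point Proof of the Trace Formula\\ for the Yangian Double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the formula of Khoroshkin, Lebedev and Pakuliak for
traces of free fields over the basic representation of the centrally extended
Yangian double. Conjugation by one translation of the bosonic variables makes
the operator under the trace triangular, and the trace is read off the
diagonal. The product, residue and integral forms of the formula are all
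obtained, as is the integrand of the trace of an arbitrary product of type I
and type II intertwining operators.
\end{abstract}

\section{Introduction}

Form factors of integrable quantum field theories were first found by solving
the bootstrap equations \cite{S}. They were later recognized as traces of
vertex operators over a Fock space, on the lattice by the Kyoto group
\cite{JM} and in the continuum by Lukyanov \cite{L}. For the $SU(2)$-invariant
Thirring model the relevant algebra is the centrally extended Yangian double
\cite{K}. Khoroshkin, Lebedev and Pakuliak bosonized its intertwining operators
in \cite{KLP1} and computed their traces in \cite{KLP}. That computation rests
on one result, the trace formula \cite[Section~4, Proposition~2]{KLP}, which
evaluates $\tr(e^{\g d}O)/\tr(e^{\g d})$ for a product $O$ of free fields.
Here $e^{\g d}$ shifts the spectral parameter. It is not diagonalizable, and
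neither trace exists separately.

For the proof, \cite{KLP} refers to Chervov \cite{Ch}, who first establishes a
general formula for traces of creation and annihilation operators. His shortest
general argument reduces to finitely many oscillators, approximates the
one-particle operator by diagonalizable ones, and sums the trace mode by mode.
He then specializes to vertex operators, and treats regularization and
convergence in appendices. Other standard ways to compute such traces are the
technique of Clavelli and Shapiro \cite{CS} and the repeated use of cyclicity,
as in \cite[Ex.~I.5.28]{M} and \cite[Proposition~1.1]{B}. In their usual form,
both rely on a contracting weight such as $q^{L_0}$ in place of $e^{\g d}$.

The goal of this paper is a direct proof, with no general trace theorem, no
diagonalization and no summation over oscillator states. On the Fock space,
viewed as a space of functions, $e^{\g d}O$ is an affine change of variables
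followed by multiplication by a function. Moving the origin to the fixed point
of this change of variables makes the operator triangular. This is the
principle behind the fixed point formulas of Atiyah and Bott \cite{AB} and
Ruelle \cite{R}, although we use no result from those papers. One can also see
the conjugation as performing all rounds of the cyclicity argument at once.
We apply it to graded traces, where it is finite-dimensional linear algebra,
and remove the grading by one estimate. Only classical facts about the
$\Gamma$-function and Frullani's integral are quoted.

The paper is organized as follows. Section 2 describes the free fields.
Section 3 defines the ratio of traces and states the trace formula, and
Section 4 contains the whole proof. Section 5 applies the formula to
intertwining operators.

\section{Free Fields on the Basic Representation}

We use the bosons of \cite{KLP}, with $[a_n,a_{-n}]=n$ and $[p,a_0]=2$. Put
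$t_0=a_0/2$ and $t_n=a_{-n}/n$ for $n\ge1$. Then $p=\partial/\partial t_0$ and
$a_n=\partial/\partial t_n$ act on
\[
V=\CC[t_1,t_2,\ldots][e^{2t_0},e^{-2t_0}] .
\]
The basic representation $V_0$ is obtained from $V$ by allowing power series in
$t_1,t_2,\ldots$. The monomial $e^{2nt_0}t_1^{r_1}t_2^{r_2}\cdots$ has
\emph{charge} $n$ and \emph{degree} $n^2+r_1+2r_2+\cdots$. There are finitely
many monomials of each degree. Let $D$ be the degree operator. For $\h\ne0$
the fields are
\begin{gather*}
a_-(y)=\sum_{n\ge0}t_ny^n,\qquad
a_+(z)=\sum_{n\ge1}\frac{a_n}{n}z^{-n}-p\log z,\qquad
\phi_\pm=\exp a_\pm,\\
\eta_+(z)=\lim_{K\to\infty}(2\h K)^{-p/2}
\prod_{l=0}^K\frac{\phi_+(z-2l\h)}{\phi_+(z-\h-2l\h)} .
\end{gather*}

The field $\phi_-$ acts by multiplication. The operator $e^{\g d}$ fixes $1$
and satisfies $e^{\g d}\phi_\pm(y)=\phi_\pm(y+\g)e^{\g d}$, so it is the
substitution $a_-(y)\mapsto a_-(y+\g)$, that is,
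$t_n\mapsto\sum_{l\ge n}\binom ln\g^{l-n}t_l$. It sends each monomial to itself
plus monomials of higher degree.

The remaining fields are translations. For a power series
$\xi(y)=\sum\xi_ny^n$, let $S_\xi$ be the automorphism $t_n\mapsto t_n+\xi_n$
of $V$, that is,
\[
S_\xi:\ a_-(y)\mapsto a_-(y)+\xi(y),\qquad S_\xi S_{\xi'}=S_{\xi+\xi'} .
\]
By Taylor's formula, $\phi_+(z)=S_\xi$ with $e^{\xi(y)}=1/(z-y)$. Hence
$\eta_+(z)=S_\xi$ with $e^{\xi(y)}=\psi(y-z)$, where, by Gauss's product
formula,
\begin{equation}\label{psi}
\psi(x)=\lim_{K\to\infty}(2\h K)^{-1/2}\prod_{l=0}^K\frac{x+\h+2l\h}{x+2l\h}
=(2\h)^{-1/2}\,
\frac{\Gamma\left(\frac{x}{2\h}\right)}{\Gamma\left(\frac12+\frac{x}{2\h}\right)} .
\end{equation}

\section{Trace Formula}

Let $k_j$ and $p_k$ be finitely many integers, and let
\begin{equation}\label{O}
O=O_-O_+,\quad O_-=\prod_j\phi_-^{k_j}(w_j),\quad O_+=\prod_k\eta_+^{p_k}(z_k),
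\qquad \sum_jk_j=\sum_kp_k=0 .
\end{equation}
By Section 2, $O_+=S_g$, where $g$ is the Taylor series at $0$ of a logarithm
of the meromorphic function
\begin{equation}\label{E}
E(y)=\prod_k\psi(y-z_k)^{p_k}
=\prod_{l\ge0}\prod_k\left(\frac{z_k-y-\h-2l\h}{z_k-y-2l\h}\right)^{p_k}.
\end{equation}
The zeros and poles of $E$ lie in the set $Z$ of points $z_k-l\h$,
$l=0,1,2,\ldots$. We assume that $0$ and the points $w_j+m\g$, $m\ge1$, are not
in $Z$, so that $O$ and the factors in \eqref{prod} below are defined. We also
assume $\g/\h\notin(-\infty,0]$. On the excluded ray the numbers $m\g+2l\h$ do
not tend to infinity, and \eqref{prod} diverges in general.

In \cite{KLP} the ratio of traces is given a meaning only through the
convergence of the resulting product. We define it by the usual graded traces.
Put
\[
R(q)=\frac{\tr\left(q^De^{\g d}O\right)}{\tr\left(q^De^{\g d}\right)}\in\CC[[q]],
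\]
where $\tr$ is the sum of the diagonal entries in the monomial basis. Each
coefficient of the numerator and of the denominator is the trace of a finite
matrix. The \emph{ratio of traces} $\tr(e^{\g d}O)/\tr(e^{\g d})$ is the limit,
as $q\uparrow1$, of the analytic continuation of $R(q)$. That the continuation
and the limit exist is part of the following statement.

\medskip\noindent
{\bf Proposition 1} (the trace formula of \cite{KLP}).
{\it For the operator \eqref{O} the ratio of traces exists, and
\begin{align}
\frac{\tr\left(e^{\g d}O\right)}{\tr\left(e^{\g d}\right)}
&=\prod_{m=1}^\infty\prod_{l=0}^\infty\prod_{j,k}
\left(\frac{z_k-w_j-\h-m\g-2l\h}{z_k-w_j-m\g-2l\h}\right)^{k_jp_k}
\label{prod}\\
&=\prod_{m=1}^\infty\exp\left(\operatorname*{res}_{x,y}
\frac{\langle a_+(x-m\g)\,[O-1]\,a'_-(y)\rangle}{x-y}\right).
\label{res}
\end{align}
If $\RE(\g/\h)>0$ and $\RE\bigl((w_j-z_k+\g)/\h\bigr)>0$ for all $j,k$, it is
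also equal to
\begin{equation}\label{int}
\exp\left(\frac14\int_0^\infty\frac{dx}{x}\sum_{j,k}k_jp_k\,
\frac{e^{(\h-\g)x/2\h}\,e^{(z_k-w_j)x/\h}}{\sinh\frac{\g x}{2\h}\,\cosh\frac x2}
\right).
\end{equation}}

In \eqref{res}, $\langle X\rangle$ is the coefficient of $1$ in $X\cdot1$. The
residue is taken first at $x=y$. It is then taken in $y$, as
$\frac1{2\pi i}\oint dy$ along a simple positive loop enclosing the points
$w_j+m\g$ and no point of $Z$. The second inequality before \eqref{int},
implicit in \cite{KLP}, makes the integral converge at infinity.

\section{Proof of the Trace Formula}

\paragraph{Triangular form.}
Consider the affine map $T$ and its fixed point $y_*$:
\[
Ty=q(y+\g),\qquad y_*=\frac{q\g}{1-q},\qquad T^my=y_*+q^m(y-y_*).
\]
We work in $V[[q]]$, where $S_\xi$ is defined for every $\xi\in\CC[[q,y]]$. The
operator $U=q^De^{\g d}$ is the substitution $a_-(y)\mapsto a_-(Ty)$, followed
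by multiplication by $q^{n^2}$ in charge $n$. Therefore
\[
UO=WUS_g,\qquad W=\exp\sum_jk_ja_-(Tw_j).
\]
The function $W$ lies in $V[[q]]$ and has charge $0$, because $q$ divides
$Tw_j$ and $\sum k_j=0$. Comparing the substitutions gives
$S_\xi U=US_{\xi\circ T}$, and translating the argument of $W$ gives
$S_\xi W=e^{\sum_jk_j\xi(Tw_j)}\,WS_\xi$. Hence
\begin{equation}\label{conj}
S_\xi\,(UO)\,S_\xi^{-1}=e^{\sum_jk_j\xi(Tw_j)}\;WU\,S_{\xi\circ T+g-\xi}.
\end{equation}
This conjugation preserves the trace, since modulo any power of $q$ the
operator $UO$ has finite rank: its rows of degree $r$ are divisible by $q^r$.

Now choose
\[
\xi(y)=\sum_{m\ge0}\bigl(g(T^my)-c\bigr),\qquad c=g(y_*).
\]
The $m$-th term is divisible by $q^m$, so the sum converges, and
$\xi\circ T+g-\xi=c$ is independent of $y$. The operator $WUS_c$ is triangular.
It sends a monomial of charge $n$ and degree $r$ to $e^{2nc}q^r$ times itself,
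plus monomials of higher degree. Its trace is therefore
$\sum_ne^{2nc}q^{n^2}\prod_{l\ge1}(1-q^l)^{-1}$, and the trace of $U$ is the
same expression with $c=0$. Since $\sum k_j=0$, the constant $c$ drops out of
the scalar factor in \eqref{conj}, and we obtain
\begin{equation}\label{Rq}
R(q)=\frac{\sum_{n\in\ZZ}q^{n^2}E(y_*)^{2n}}{\sum_{n\in\ZZ}q^{n^2}}\
\prod_{m\ge1}\prod_jE(T^mw_j)^{k_j}.
\end{equation}

\paragraph{The limit $q\uparrow1$.}
Remove from the disc $|q|<1$ the discrete set where $y_*\in Z$. On what remains,
the $m$-th factor of \eqref{Rq} is $1+O(|q|^m)$ for large $m$, locally
uniformly. So \eqref{Rq} is a single-valued meromorphic function there,
holomorphic at $q=0$. This is the analytic continuation of $R$.

Stirling's formula and $\sum p_k=0$ give the first of the estimates
\begin{equation}\label{St}
\log E(y)=O(y^{-1}),\qquad (\log E)'(y)=O(y^{-2}),
\end{equation}
as $y\to\infty$ in a sector around the ray $\g\,\mathbb{R}_{>0}$. The second
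follows, in a smaller sector, by Cauchy's inequality. For $0<q\le1$ we have
\[
T^mw_j=s\g+q^mw_j,\qquad s=q+q^2+\cdots+q^m\ge m\,q^{(m+1)/2},
\]
by the inequality of arithmetic and geometric means. Fix $m_0$ and $q_0\in(0,1)$
such that, for $m\ge m_0$ and $q_0\le q\le1$, the number $s$ is large enough for
\eqref{St} to apply within distance $\max|w_j|$ of $s\g$. As $\sum k_j=0$,
\[
\Bigl|\sum_jk_j\log E(T^mw_j)\Bigr|
=\Bigl|\sum_jk_j\bigl(\log E(s\g+q^mw_j)-\log E(s\g)\bigr)\Bigr|
\le\frac{Cq^m}{s^2}\le\frac{C}{q_0m^2}.
\]
The factors with $m<m_0$ are continuous at $q=1$. By dominated convergence the
product in \eqref{Rq} tends to
\begin{equation}\label{lim}
\prod_{m\ge1}\prod_jE(w_j+m\g)^{k_j}.
\end{equation}

The quotient of theta series tends to $1$. Indeed, put $q=e^{-\varepsilon}$.
Then $y_*\sim\g/\varepsilon$, so $E(y_*)=e^c$ with $c=O(\varepsilon)$ by
\eqref{St}. The expression $\sqrt\varepsilon\sum_ne^{-\varepsilon n^2+2nc}$ is a
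Riemann sum, with nodes $x=n\sqrt\varepsilon$, of the function
$\exp(-x^2+2xc/\sqrt\varepsilon)$. This function tends to $e^{-x^2}$ and is
dominated by $e^{-x^2+|x|}$. So the sum tends to $\sqrt\pi$, as it does for
$c=0$. Thus the ratio of traces equals \eqref{lim}, which is \eqref{prod} by
\eqref{E}.

\paragraph{The residue form.}
We have $Oa'_-(y)\cdot1=O_-\cdot(a'_-(y)+g'(y))$. The part of
$[O-1]a'_-(y)\cdot1$ linear in $t_1,t_2,\ldots$ is therefore
$g'(y)\sum_jk_ja_-(w_j)$. Applying $a_+(x)$ and taking the coefficient of $1$
keeps only this part and replaces $t_n$ by $x^{-n}/n$. Hence
\[
\langle a_+(x)[O-1]a'_-(y)\rangle=h(x)\,(\log E)'(y),\qquad
h(x)=-\sum_jk_j\log(1-w_j/x).
\]
Since $\sum k_j=0$, the function $h(y-m\g)$ is single-valued on and outside the
loop, with derivative $-\sum_jk_j/(y-w_j-m\g)$. Inside the loop $\log E$ has a
holomorphic branch. Integrating by parts, we find that the residue in
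\eqref{res} is
\[
\oint\frac{dy}{2\pi i}\,h(y-m\g)\,(\log E)'(y)=\sum_jk_j\log E(w_j+m\g).
\]
So \eqref{res} agrees with \eqref{lim} factor by factor.

\paragraph{The integral form.}
Apply Frullani's formula
$\log\frac{a+1}{a}=\int_0^\infty e^{-ax}(1-e^{-x})\frac{dx}x$, valid for
$\RE a>0$, to each factor of \eqref{prod}, with $a=2l+(w_j-z_k+m\g)/\h$. Summing
the geometric series in $l$ and $m$ gives, as a logarithm of \eqref{prod},
\[
\int_0^\infty\frac{dx}{x}\,\frac{F(x)}{(1+e^{-x})(e^{\g x/\h}-1)},\qquad
F(x)=\Bigl(\sum_kp_ke^{z_kx/\h}\Bigr)\Bigl(\sum_jk_je^{-w_jx/\h}\Bigr).
\]
This is the exponent in \eqref{int}. The sum of the absolute values of the terms
is the same integrand with $|F|$ and $\RE(\g/\h)$ in place of $F$ and $\g/\h$.
It is bounded near $0$, because $F(x)=O(x^2)$, and it decays exponentially at
infinity. So summation under the integral sign is justified, and Proposition 1
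is proved. \hfill$\square$

\medskip
The weights $q^{n^2}$ do not influence the answer. Since $c\to0$, the same proof
gives \eqref{lim} for the ratio of traces over any one charge sector.

\section{Traces of Intertwining Operators}

We now derive the general trace formula of \cite[Section~4]{KLP} from
Proposition 1. The currents and the intertwining operators are
\begin{align*}
e(v)&=\phi_-(v)\phi_-(v-\h)\phi_+^{-1}(v),&
f(u)&=\phi_-^{-1}(u+\h)\phi_-^{-1}(u)\phi_+(u),\\
\Psi^*_-(\beta)&=\phi_-^{-1}(\beta)\eta_+(\beta),&
\Phi_-(\alpha)&=\phi_-(\alpha+\h)\eta_+^{-1}(\alpha),\\
\Psi^*_+(\beta)&=\int\frac{dv}{2\pi i}\,[e(v),\Psi^*_-(\beta)],&
\Phi_+(\alpha)&=\int\frac{du}{2\pi i}\,[\Phi_-(\alpha),f(u)].
\end{align*}
Consider the product
$\Psi^*_{\epsilon_N}(\beta_N)\cdots\Psi^*_{\epsilon_1}(\beta_1)\,
\Phi_{\nu_M}(\alpha_M)\cdots\Phi_{\nu_1}(\alpha_1)$.
Let $j_1<\cdots<j_n$ be the indices with $\epsilon_j=+$, let $i_1<\cdots<i_m$ be
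those with $\nu_i=+$, and assume $N-M=2(n-m)$. The product is an integral, over
$v_1,\ldots,v_n$ and $u_1,\ldots,u_m$, of an operator $X$. In \cite{KLP} its
trace is taken under the integral sign, and the contours are then prescribed.
We keep that convention, so our statement concerns the integrand $X$ and not
the convergence of the contour integrals.

Put $\Gg(x)=\Gamma(1+x/\g)$ and
\[
B(x)=b\lim_{L\to\infty}L^{x/2\g}\prod_{r=1}^L\frac{\psi(x+r\g)}{\psi(r\g)},
\]
with the constant $b$ chosen so that $B(0)B(\h)=1$. The limit exists because, by
Stirling's formula, the logarithm of the $r$-th factor is $-x/(2r\g)+O(r^{-2})$.
Formula \eqref{psi} and Gauss's product formula give
\begin{equation}\label{fun}
\psi(x)\psi(x+\h)=1/x,\qquad B(x)B(x+\h)=\Gg(x).
\end{equation}

\medskip\noindent
{\bf Proposition 2.}
{\it For generic arguments, $\tr(e^{\g d}X)/\tr(e^{\g d})$ is equal to
\begin{equation}\label{pre}
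\frac{(-\h)^{n+m}\,\tilde P\,P}{B(0)^NB(\h)^M\,\Gg(-\h)^n\,\Gg(\h)^m}
\end{equation}
multiplied by both factors listed below for every pair of variables. Here
\[
\tilde P=\prod_{k}\prod_{j>j_k}(v_k-\beta_j)\prod_{j<j_k}(v_k-\beta_j-\h),\qquad
P=\prod_{s}\prod_{i<i_s}(u_s-\alpha_i)\prod_{i>i_s}(u_s-\alpha_i-\h).
\]}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\qquad x&\text{from normal ordering}&\text{from the trace}\\ \hline
\beta_j-\beta_{j'}\ \ (j<j')&\psi(x)^{-1}&[B(x)B(-x)]^{-1}\\
\alpha_i-\alpha_{i'}\ \ (i<i')&\psi(x+\h)^{-1}&[B(\h+x)B(\h-x)]^{-1}\\
\alpha_i-\beta_j&\psi(x+\h)&B(-x)B(x+\h)\\
v_k-\beta_j&[x(x-\h)]^{-1}&\Gg(x-\h)\Gg(-x)\\
u_s-\alpha_i&[x(x-\h)]^{-1}&\Gg(x)\Gg(\h-x)\\
v_k-v_{k'}\ \ (k<k')&x(x-\h)&[\Gg(x)\Gg(-x)\Gg(x-\h)\Gg(-x-\h)]^{-1}\\
u_s-u_{s'}\ \ (s<s')&x(x+\h)&[\Gg(x)\Gg(-x)\Gg(x+\h)\Gg(\h-x)]^{-1}\\
u_s-\beta_j&x&[\Gg(x)\Gg(-x)]^{-1}\\
v_k-\alpha_i-\h&x&[\Gg(x)\Gg(-x)]^{-1}\\
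u_s-v_k&[x(x+\h)]^{-1}&\Gg(x)\Gg(-x)\Gg(x+\h)\Gg(-x-\h)
\end{array}
\]

\medskip\noindent
{\it Proof.} By Section 2, moving $\eta_+(z)$ to the right of $\phi_-(w)$
produces the factor $\psi(w-z)$, and moving $\phi_+(z)$ produces $1/(z-w)$. As
usual these factors are continued analytically. With \eqref{fun}, this gives the
middle column, except for the fourth and fifth rows. For those rows, the
products $e(v)\Psi^*_-(\beta)$ and $\Phi_-(\alpha)f(u)$ give $1/x$, the opposite
orders give $1/(x-\h)$, and the commutators give $-\h/[x(x-\h)]$. Putting these
over the denominator $x(x-\h)$ produces the numerator of \eqref{pre}.

On $V$ we have $\phi_+(z)=\eta_+(z)\eta_+(z-\h)$ by \eqref{fun}; the sign of
$e^{\xi}$ is irrelevant because $V$ involves $t_0$ only through $e^{\pm2t_0}$.
So the normally ordered operator has the form \eqref{O}, with
$\sum p_k=-\sum k_j=N-M-2n+2m=0$. By \eqref{lim}, its ratio of traces is
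\[
\prod_{j,k}B(w_j-z_k)^{k_jp_k},
\]
since the normalizing factors in $B$ cancel when
$\sum k_jp_k=\sum k_jp_k(w_j-z_k)=0$. Thus each pair $\phi_-(w),\eta_+(z)$
contributes $B(w-z)$, and each pair $\phi_-(w),\phi_+(z)$ contributes
$\Gg(w-z)$. Pairs taken from two different operators give the last column, again
by \eqref{fun}. Pairs within one operator give the denominator of \eqref{pre}.
\hfill$\square$

\medskip
To pass to the notation of \cite{KLP}, use
$x/[\Gg(x)\Gg(-x)]=\frac\g\pi\sin\frac{\pi x}\g$ and
\[
G(x)=\frac{B(0)B(2\h)}{B(\h+x)B(\h-x)},\qquad
\tilde G(x)=\frac{B(\h)B(-\h)}{B(x)B(-x)},\qquad
\overline G(x)=B(-x)B(x+\h).
\]
Proposition 2 then becomes the integrand of the general trace formula, including
its constant, after two misprints in the last line of that formula are
corrected. Each sine in the numerator there should be divided by $\pi$, and
$\sin\pi\frac{v_k-\alpha_i}\g$ should read $\sin\pi\frac{v_k-\alpha_i-\h}\g$.
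The second correction agrees with the factor $v-\alpha-\h$ in the normal
ordering of $e(v)\Phi_-(\alpha)$ given in \cite[Section~3]{KLP}.

\end{document}
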